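# A short proof of the continuous Sárközy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuca, Orponen and Sahlsten proved that every compact planar set of Hausdorff dimension close enough to 2 contains two points $x$ and $x+(z,z^2)$ with $z\ne0$. We give a one-page proof, which works directly with an arbitrary measure of finite energy on the set. In two supplements we show that the same argument applies whenever the dimension exceeds $1.76$, and that no threshold below $1.75$ is valid.

## 1. Introduction

Call $\{x,\,x+(z,z^2)\}\subset\mathbb R^2$, with $z\neq0$, a *parabolic pair*.

**Theorem 1** (Kuca–Orponen–Sahlsten [6]). *There is an absolute constant $\epsilon>0$ such that every compact set $K\subset\mathbb R^2$ with $\dim_{\mathrm H}K\ge 2-\epsilon$ contains a parabolic pair.*

### Previous work

The proof in [6] constructs a measure with a *spectral gap*, meaning that its Fourier transform is very small on a large annulus. It passes to the parabolic metric and finds a dyadic rectangle in which $K$ has almost full Hausdorff content. It then builds Frostman measures on all descendants of a fixed generation, glues them with prescribed weights, and rescales. Finally, it estimates a mollified configuration integral in three frequency ranges and takes a limit.

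Bruce and Pramanik [1] extended the theorem to all curves of finite type. Zhu [12] and Choudhary, Liang and Shen [2] proved related results for three-point patterns. These papers also use the spectral gap construction, and I know of no earlier proof of Theorem 1 that avoids it.

No value of $\epsilon$ is given in [6], where it is remarked that the proof would give a rather small one. That paper notes counterexamples of dimension $3/2$ and conjectures that every $\epsilon<1/2$ is admissible.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It rests on one observation:

> For small $\alpha>0$, the measure $|z|^{2\alpha-1}dz$ on the parabola has a Fourier transform with positive real part.

It follows that a weighted average over scales of the configuration integrals is positive for *every* probability measure on $K$ of finite $(2-\alpha)$-energy. No special measure has to be constructed. The proof uses no spectral gap, Hausdorff content, parabolic Frostman lemma, blow-up or mollification, and it has a single parameter, $\alpha$. Apart from Fubini's theorem and Fourier inversion, it needs two textbook facts, both of which are also used in [6].

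Sections 3 and 4 are not needed for Theorem 1. They show that the short argument is also close to optimal.

**Theorem 2.** *Every compact set $K\subset\mathbb R^2$ with $\dim_{\mathrm H}K>1.76$ contains a parabolic pair.*

**Theorem 3.** *For every $s<1.75$ there is a compact set $K\subset\mathbb R^2$ with $\dim_{\mathrm H}K>s$ that contains no parabolic pair.*

Thus the supremum of the admissible $\epsilon$ in Theorem 1 lies in $[0.24,\,0.25]$, and the conjecture in [6] is false. We do not determine the exact value.

### Sources of the ideas

Finding differences by means of a positive definite kernel carried by the set of desired differences is the van der Corput method of Kamae and Mendès France [5]. For the squares in $\mathbb Z$, weighted averages over dilations are used to build approximately positive definite kernels by Slijepčević [9] and by Fan and Lott [4]. The splitting of scales in Step 1 below is familiar from the $L^2$ theory of Hilbert transforms along curves [11]. Theorem 3 combines Pohoata's trace-zero construction [8] with Falconer's theorem on self-affine sets [3].

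## 2. Proof of Theorem 1

Write $\widehat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$. The two standard facts are as follows.

**(A) Frostman's lemma in Fourier form** [7, Chapter 8 and Lemma 12.12]. If $0<\alpha<2$ and $K\subset\mathbb R^2$ is compact with $\dim_{\mathrm H}K>2-\alpha$, then $K$ supports a probability measure $\mu$ with
$$\int|\widehat\mu(\xi)|^2|\xi|^{-\alpha}\,d\xi<\infty .$$

**(B) Van der Corput's estimate** [10, Chapter VIII, §1.2]. There is an absolute constant $C_0$ such that, for every interval $I\subset[-1,1]$ and every $\xi\ne0$,
$$\Big|\int_I e^{-i(\xi_1u+\xi_2u^2)}\,du\Big|\le C_0|\xi|^{-1/2}.$$
(Use the second derivative test if $|\xi_2|\ge|\xi|/4$, and the first derivative test otherwise.)

Let $\sigma$ be the distribution of $(u,u^2)$, where $u$ is uniform on $U=\{\frac12\le|u|\le1\}$. Put $c=\cos\sqrt2>0$ and $C=2C_0$. Since $|(u,u^2)|\le\sqrt2$, and by (B),
$$\operatorname{Re}\widehat\sigma(\xi)\ge c\quad\text{for }|\xi|\le1,\qquad\qquad|\widehat\sigma(\xi)|\le C|\xi|^{-1/2}\quad\text{for }\xi\neq0. \tag{1}$$
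Let $D_t(x_1,x_2)=(tx_1,t^2x_2)$. For $0<\alpha<\frac14$ and $\xi\ne0$, define
$$m_\alpha(\xi)=\int_0^\infty\operatorname{Re}\widehat\sigma(D_t\xi)\;t^{2\alpha-1}\,dt .$$

**Step 1: $m_\alpha$ is positive when $\alpha$ is small.**

Let $r=r(\xi)>0$ be the unique number with $|D_r\xi|=1$. Then $|D_t\xi|\le1$ for $t\le r$, and $|D_t\xi|\ge t/r$ for $t\ge r$. Splitting the integral at $t=r$ and using (1) and $|\widehat\sigma|\le1$, we get
$$\int_0^\infty|\widehat\sigma(D_t\xi)|\,t^{2\alpha-1}\,dt\le\Big(\frac1{2\alpha}+\frac{C}{\frac12-2\alpha}\Big)r^{2\alpha} \tag{2}$$
and
$$m_\alpha(\xi)\ge\Big(\frac c{2\alpha}-\frac{C}{\frac12-2\alpha}\Big)r^{2\alpha}. \tag{3}$$
Fix $\alpha$ so small that the bracket in (3) is positive.

**Step 2: if $m_\alpha>0$ almost everywhere, then every compact $K$ with $\dim_{\mathrm H}K>2-\alpha$ contains a parabolic pair.**

Take $\mu$ from (A). Since $1=|D_r\xi|\ge\min(r,r^2)\,|\xi|$, we have $r^{2\alpha}\le\max(|\xi|^{-2\alpha},|\xi|^{-\alpha})$. Therefore
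$$\int|\widehat\mu(\xi)|^2\,r(\xi)^{2\alpha}\,d\xi\le\int_{|\xi|\le1}|\xi|^{-2\alpha}\,d\xi+\int_{|\xi|>1}|\widehat\mu(\xi)|^2|\xi|^{-\alpha}\,d\xi<\infty .$$
Put $g_t(\xi)=|\widehat\mu(\xi)|^2\,\widehat\sigma(D_t\xi)$. By this bound and (2), Fubini's theorem applies. It shows that $g_t\in L^1(\mathbb R^2)$ for almost every $t$, and that
$$\int_0^\infty\Big(\operatorname{Re}\int g_t(\xi)\,d\xi\Big)\,t^{2\alpha-1}\,dt=\int|\widehat\mu(\xi)|^2\,m_\alpha(\xi)\,d\xi>0 .$$
The inequality is strict because $\widehat\mu$ is continuous and $\widehat\mu(0)=1$. So we can fix $t>0$ with $g_t\in L^1$ and $\int g_t\neq0$.

Now $g_t$ is the Fourier transform of the distribution $\nu$ of
$$x+(z,z^2)-y,$$
where $x,y,z$ are independent, $x$ and $y$ have distribution $\mu$, and $z$ is uniform on $tU$. By Fourier inversion, $\nu$ has a continuous density whose value at the origin is $(2\pi)^{-2}\int g_t\ne0$. Hence the origin lies in the support of $\nu$, which is contained in the compact set
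$$\{x+(z,z^2)-y:\ x,y\in K,\ t/2\le|z|\le t\}.$$
Thus $y=x+(z,z^2)$ for some $x,y\in K$ and $z\ne0$.

Steps 1 and 2 prove Theorem 1 with $\epsilon=\alpha/2$. $\qquad\blacksquare$

## 3. An explicit constant: proof of Theorem 2

Estimate (2), and hence Step 2, is valid for every $\alpha\in(0,\frac14)$. It therefore suffices to show that $m_\alpha>0$ almost everywhere when $\alpha=0.24$. Put $\beta=\frac12-\alpha=0.26$. Since $m_\alpha(-\xi)=m_\alpha(\xi)$, we may assume that $\xi_2>0$. All complex powers below are principal.

### A formula for $m_\alpha$

The following calculation is the classical one leading to Kummer's function. For $w=\delta+i\xi_2$ with $\delta>0$, let
$$F(w)=\int_0^\infty t^{2\alpha-1}\int_Ue^{-i\xi_1tu-wt^2u^2}\,du\,dt .$$
The factor $e^{-\delta t^2u^2}$ lies in $[0,1]$ and is monotone on each half of $U$. By (B) and integration by parts, the inner integral is $O(\min(1,|D_t\xi|^{-1/2}))$, uniformly in $\delta$. Dominated convergence gives $\operatorname{Re}F(w)\to m_\alpha(\xi)$ as $\delta\to0$.

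For $\delta>0$ the double integral converges absolutely. Substitute $z=t|u|$ and put $\kappa=\int_{1/2}^1u^{-2\alpha}du$. Expanding the cosine, which the Gaussian factor permits, we obtain
$$F(w)=2\kappa\int_0^\infty z^{2\alpha-1}e^{-wz^2}\cos(\xi_1z)\,dz=\kappa\sum_{k\ge0}\frac{\Gamma(\alpha+k)}{(2k)!}(-\xi_1^2)^k\,w^{-\alpha-k}.$$
The identity $(2k)!\sqrt\pi=4^kk!\,\Gamma(k+\frac12)$ and Euler's beta integral give
$$\frac{\Gamma(\alpha+k)}{(2k)!}=\frac{\sqrt\pi}{4^kk!\,\Gamma(\beta)}\int_0^1s^{\alpha+k-1}(1-s)^{\beta-1}\,ds .$$
Summing the exponential series,
$$F(w)=\frac{\kappa\sqrt\pi}{\Gamma(\beta)}\,w^{-\alpha}\int_0^1e^{-s\xi_1^2/(4w)}s^{\alpha-1}(1-s)^{\beta-1}\,ds .$$
Letting $\delta\to0$, we find that $m_\alpha(\xi)$ is a positive multiple of $\xi_2^{-\alpha}H(\lambda)$, where $\lambda=\xi_1^2/(4\xi_2)\geq0$ and
$$H(\lambda)=\int_0^1\cos\Big(\lambda s-\frac{\pi\alpha}2\Big)\,s^{\alpha-1}(1-s)^{\beta-1}\,ds .$$

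### Positivity of $H$

If $\lambda\le1.9$, the argument of the cosine lies in $[-0.38,\,1.53]\subset(-\frac\pi2,\frac\pi2)$, so $H(\lambda)>0$.

Let $\lambda>1.9$. Apply Cauchy's theorem to $e^{-i\pi\alpha/2}e^{i\lambda s}s^{\alpha-1}(1-s)^{\beta-1}$ in the half-strip $0<\operatorname{Re}s<1$, $\operatorname{Im}s>0$. This function decays exponentially at infinity, and small arcs around the corners contribute nothing in the limit because $\alpha,\beta>0$. The sides $s=iy$ and $s=1+iy$ give, respectively, the two terms in
$$H(\lambda)=\int_0^\infty e^{-\lambda y}y^{\alpha-1}\operatorname{Re}\big[(1-iy)^{\beta-1}\big]\,dy+E,$$
where
$$|E|\le\int_0^\infty e^{-\lambda y}y^{\beta-1}|1+iy|^{\alpha-1}\,dy\le\Gamma(\beta)\lambda^{-\beta}\le\tfrac{12}{13}\,\Gamma(\alpha)\lambda^{-\alpha}.$$
The last step uses $\lambda>1$ and $0.26\,\Gamma(\beta)=\Gamma(1.26)<\Gamma(1.24)=0.24\,\Gamma(\alpha)$, which holds because $\Gamma$ decreases on $[1,1.4]$.

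The function $h(y)=(1-iy)^{\beta-1}$ satisfies $h(0)=1$, $\operatorname{Re}h'(0)=0$ and $|h''|\le(1-\beta)(2-\beta)<1.3$. Hence $\operatorname{Re}h(y)\ge1-0.65\,y^2$. Since $0.65\,\alpha(\alpha+1)<0.2$ and $\lambda^2>3.6$, we conclude that
$$H(\lambda)\ge\Gamma(\alpha)\lambda^{-\alpha}\Big(1-\frac{0.2}{\lambda^2}-\frac{12}{13}\Big)\ge\Gamma(\alpha)\lambda^{-\alpha}\Big(\frac1{13}-\frac1{18}\Big)>0 .\qquad\blacksquare$$

## 4. Counterexamples: proof of Theorem 3

Put $Q(x)=x_2-x_1^2$, so that $Q(D_tx)=t^2Q(x)$. A set contains no parabolic pair exactly when $Q(x-y)\ne0$ for all distinct $x,y$ in it.

We use the following special case of Falconer's theorem [3], in which all the linear parts equal $D_\rho$.

**(C)** Let $0<\rho<\frac13$, and let $M=\rho^{-\theta}$ be an integer, with $1<\theta<3$. For Lebesgue almost every $(a_1,\dots,a_M)\in(\mathbb R^2)^M$, the unique nonempty compact set satisfying $K=\bigcup_i(a_i+D_\rho K)$ has Hausdorff dimension $(1+\theta)/2$.

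### A finite configuration

The idea of this step comes from [8]. Fix a totally real number field $L\subset\mathbb R$ of degree $d\ge2$. The fields $\mathbb Q(\cos(2\pi/\ell))$, with $\ell$ prime, provide arbitrarily large $d$. Let $\mathcal O$ be the ring of integers of $L$, and let $\|u\|$ denote the largest absolute value of a conjugate of $u$. For large $N$, set
$$S=\big\{(u/N,\ v/N^2):\ u,v\in\mathcal O,\ \|u\|\le N,\ \|v\|\le N^2,\ \operatorname{Tr}v=0\big\}\subset[-1,1]^2 .$$
The $d$ real embeddings identify $\mathcal O$ with a lattice in $\mathbb R^d$, and the elements of trace zero form a sublattice of rank $d-1$. Thus $|S|\asymp N^dN^{2(d-1)}=N^{3d-2}$, with constants depending only on $L$.

Let $p,q\in S$ be distinct, and write $p-q=(u/N,v/N^2)$. Then $v\ne u^2$. Indeed, otherwise $\operatorname{Tr}(u^2)=0$, and since all conjugates of $u$ are real this forces $u=v=0$. So the product of the $d$ conjugates of $v-u^2$ is a nonzero integer. Each conjugate has absolute value at most $6N^2$, whence $|v-u^2|\ge(6N^2)^{1-d}$. With $\rho=\frac1{20}(6N^2)^{-d}$, we get
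$$|Q(p-q)|\ge20\rho\qquad\text{for all distinct }p,q\in S. \tag{4}$$

### Stacking rectangles

Let $a_1,\dots,a_M$ list the points
$$p+(0,\,21j\rho^2),\qquad p\in S,\quad j\in\mathbb Z,\quad0\le j\le\frac1{21\rho}.$$
Then $M\asymp N^{5d-2}$. Hence $M=\rho^{-\theta}$, where $\theta\to\frac52-\frac1d$ as $N\to\infty$.

Put $X=[-2,2]^2$ and $f_i(x)=a_i+D_\rho x$. We claim that
$$f_i(X)\subset\operatorname{int}X\ \text{ for all }i,\qquad\quad Q\neq0\ \text{ on }f_i(X)-f_k(X)\ \text{ for all }i\ne k. \tag{5}$$
The inclusion is clear because $\rho$ is small. A point of $f_i(X)-f_k(X)$ has the form $p-q+h$, where $p,q\in S$ are the base points of $a_i,a_k$, and
$$|h_1|\le4\rho,\qquad|h_2|\le\rho+4\rho^2\le2\rho .$$

- If $p\ne q$, then $|Q(p-q+h)-Q(p-q)|\le|h_2|+4|h_1|+h_1^2\le19\rho$. So $Q(p-q+h)\ne0$ by (4).
- If $p=q$, the two values of $j$ differ. Then $|h_2|\ge21\rho^2-4\rho^2>16\rho^2\ge h_1^2$, so $Q(h)\ne0$.

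This proves (5).

### Iteration

By compactness, (5) persists under all sufficiently small perturbations of $a_1,\dots,a_M$. By (C), we can choose such a perturbation for which the attractor $K=\bigcup_if_i(K)\subset X$ has dimension $(1+\theta)/2$. As $N\to\infty$, this number tends to $\frac74-\frac1{2d}$. It therefore exceeds $s$ if we take first $d$ and then $N$ large.

Finally, let $x,y\in K$ be distinct. Choose a longest word $i_1\dots i_n$, possibly empty, such that both points lie in $f_{i_1}\circ\dots\circ f_{i_n}(K)$. Then $x-y=D_{\rho^n}(x'-y')$, where $x'\in f_i(K)$, $y'\in f_k(K)$ and $i\ne k$. By (5),
$$Q(x-y)=\rho^{2n}Q(x'-y')\ne0 .$$
Hence $K$ contains no parabolic pair. $\qquad\blacksquare$

**Remark.** It is asked in [6] whether parabolic Hausdorff dimension greater than 2 forces a parabolic pair. The parabolic dimension of $K$ is at least $2\dim_{\mathrm H}K-1$ (see [6, §4]). The sets above therefore answer this question negatively, even with 2 replaced by any number below $5/2$.
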